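# Exact pointwise minimax risk for index models with unknown orientation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-index regression, we determine the price of not knowing the index axes when the regression function is estimated at a point. We first construct an estimator that attains the order of a recent lower bound of Serdyukova for anisotropic Hölder links. We then obtain the exact asymptotic minimax risk for isotropic links of any smoothness, with any number of indices smaller than the dimension. The constant is a modulus of continuity evaluated at a noise level set by the entropy of the possible orientations. We next show that this entropy rule is false for anisotropic links. In the plane, for smoothness indices at most one, the exact constant is obtained only after doubling the Hölder constant of the smoother coordinate. Finally, we give confidence intervals of asymptotically shortest length.

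## 1. Introduction

Nonparametric regression of a response $Y$ on a $d$-dimensional covariate $X$ becomes inaccurate as $d$ grows [Stone (1982)]. A common remedy is the multi-index model $E(Y|X)=f(\Theta X)$, in which the link $f$ and the $m\times d$ matrix $\Theta$ are both unknown. Under integrated squared loss, not knowing the index of a single-index model does not affect the rate [see Gaïffas and Lecué (2007)].

Estimation at a point behaves differently. Lepski and Serdyukova (2013, 2014) showed that an unknown direction costs a logarithmic factor even when the smoothness is known, and they attained the resulting rate for one index in the plane. Recently, Serdyukova (2026) considered links with smoothness indices $\beta_1,\dots,\beta_m$. She proved a lower bound of order
$$r_n=(\log n/n)^{\gamma/(2\gamma+1)},\qquad 1/\gamma=\sum_{i=1}^m1/\beta_i,$$
both when $m<d$ and when $m=d$ and the link is anisotropic. Upper bounds for related structures in Gaussian white noise were given by Goldenshluger and Lepski (2009) and Juditsky, Lepski and Tsybakov (2009).

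Exact constants are available in several other problems with logarithmic rates. These include uniform loss [Korostelev (1993); Donoho (1994); Bertin (2004)] and pointwise adaptation to smoothness [Lepski and Spokoiny (1997); Klemelä and Tsybakov (2001)]. To our knowledge, none is known for the pointwise risk under an unknown orientation, even for one Lipschitz index in the plane. The difficulty is that the parameter space is a union of polynomially many convex classes. General results for such unions [Cai and Low (2004)] do not identify the constant.

We show that the order $r_n$ is always attained, and we find the exact constant in two models. For isotropic links, it is determined by the number of distinguishable orientations. For anisotropic links in the plane, it is strictly larger than this count predicts. The reason is that a single, fully visible background function can conceal a peak for one set of orientations and a trough for another.

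Our proofs use several known ideas: confidence sets defined by local residual constraints [e.g., Davies, Kovac and Meise (2009)], the commutation of smoothers [Goldenshluger and Lepski (2009)], the duality of optimal recovery [Donoho (1994)] and the truncated second moment method [Dümbgen and Spokoiny (2001); Ingster and Suslina (2003)]. The new ingredients are a sharp comparison of two fits with different orientations and the background construction just mentioned.

Section 2 introduces the estimators and gives their risks. Section 3 treats confidence intervals, Section 4 evaluates the constants in two examples, and Section 5 discusses what remains open. The proofs are in the Appendix.

## 2. Minimax estimation procedure

Let $\{(X_i,Y_i),\ i=1,\dots,n\}$ be a random sample from
$$Y=F(X)+\xi,\qquad F(x)=f(\Theta x),\tag{2.1}$$
where $\Theta$ has $m\le d$ orthonormal rows. We estimate $F(0)$. For a fixed $q\ge1$, the minimax risk is
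$$R_n=\inf_{\hat F}\sup_{\Theta,f}\{E|\hat F-F(0)|^q\}^{1/q}.$$

For $\beta>0$, let $\ell$ be the largest integer strictly below $\beta$. Let $H_m(\beta,L)$ consist of the $\ell$ times continuously differentiable functions on $\mathbb R^m$ such that
$$|\partial_v^\ell f(u)-\partial_v^\ell f(u')|\le L|u-u'|^{\beta-\ell}\quad\text{for all }u,u'\text{ and all unit vectors }v.$$
We impose the following conditions, in which all constants are known.

(i) $X$ has a known bounded density $g$. It is continuous and positive on a bounded open convex set $\mathcal X$ containing $0$, and it vanishes elsewhere.

(ii) $\xi$ is independent of $X$, has mean zero and variance $\sigma^2>0$, and $Ee^{t|\xi|}<\infty$ for some $t>0$.

(iii) $|f|\le M$, and the restriction of $f$ to every line parallel to the $i$th axis belongs to $H_1(\beta_i,L_i)$, for $i=1,\dots,m$.

Put $h_i=r_n^{1/\beta_i}$ and $v_n=h_1\cdots h_m$, so that $\log n/n=r_n^2v_n$. We write $\|\cdot\|$ for the $L_2$ norm of a function and the operator norm of a matrix, and $|\Pi|$ for the volume of a set.

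### 2.1. Rate-optimal estimator

Fix $s\in(0,1/10)$ and let $\mathcal X_j=(1-js)\overline{\mathcal X}$ for $j=1,\dots,5$. From the first $n_0=\lceil n/\log n\rceil$ observations, compute the regressogram $\tilde F$ on cubes of side $1/\log n$, truncated to $[-M,M]$. For bounded $\psi$ vanishing outside $\mathcal X_1$, define
$$T(\psi)=\int\psi\tilde F+\frac1{n-n_0}\sum_{i>n_0}\frac{\psi(X_i)\{Y_i-\tilde F(X_i)\}}{g(X_i)}.$$
This is an unbiased estimator of $\int\psi F$.

Let $\mathcal C$ be the set of parameters $(\Theta,f)$ such that
$$\Big|T(1_\Pi)-\int_\Pi F\Big|\le C_0\{(|\Pi|\log n/n)^{1/2}+\log n/n\}\tag{2.2}$$
for every parallelepiped $\Pi\subset\mathcal X_1$ with vertices in $n^{-2}\mathbb Z^d$. Let $\hat F_{\mathcal C}$ be the midpoint of the range of $F(0)$ over $\mathcal C$, or $0$ if $\mathcal C$ is empty.

**Theorem 1.** *Under conditions (i)–(iii), if $C_0$ is sufficiently large, then*
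$$\sup_{\Theta,f}\{E|\hat F_{\mathcal C}-F(0)|^q\}^{1/q}=O(r_n).$$

Accordingly, the order in the lower bound of Serdyukova (2026) cannot be improved.

### 2.2. Asymptotically minimax estimator

We now consider two parameter spaces.

- **Model I:** $1\le m<d$, $|f|\le M$ and $f\in H_m(\beta,L)$, with arbitrary $\beta>0$. Here all $\beta_i$ equal $\beta$.
- **Model II:** $m=d=2$, and (iii) holds with $\beta_1<\beta_2\le1$.

Let $E$ be the row space of $\Theta$ in Model I and the span of its first row in Model II. Write $k=\dim E$ and $P_E$ for the orthogonal projection on $E$. Put $h=h_1$, with $l=1$ in Model I and $l=h_2$ in Model II. Thus $v_n=h^kl^{d-k}$.

We measure the distance between subspaces by $\|P_E-P_{E'}\|$. The relevant resolution is $\tau=h/l$, and the set of subspaces has dimension $\nu=k(d-k)$. Define
$$\theta=\lim_{n\to\infty}\frac{\nu\log(1/\tau)}{\log n},\qquad \kappa^2=\frac{2\sigma^2\theta}{p_*},$$
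where
$$\begin{aligned}
&\theta=\frac{m(d-m)}{2\beta+m},&&p_*=\min_E\int_{E^\perp}g&&\text{in Model I},\\
&\theta=\frac{1/\beta_1-1/\beta_2}{2+1/\gamma},&&p_*=g(0)&&\text{in Model II}.
\end{aligned}$$
Finally, let $a_{m,\beta}=\sup\{\varphi(0):\varphi\in H_m(\beta,1),\ \|\varphi\|\le1\}$.

**Theorem 2.** *In Model I, under condition (i) and with normal errors, $R_n/r_n$ converges to*
$$c=a_{m,\beta}\,L^{m/(2\beta+m)}\left\{\frac{2m(d-m)\sigma^2}{(2\beta+m)p_*}\right\}^{\beta/(2\beta+m)}.$$

**Theorem 3.** *In Model II, under condition (i) and with normal errors, $R_n/r_n$ converges to*
$$c=\left\{\frac{\Gamma(2+1/\gamma)\,(1/\beta_1-1/\beta_2)\,\sigma^2}{4\,\Gamma(1+1/\beta_1)\,\Gamma(1+1/\beta_2)\,g(0)}\;L_1^{1/\beta_1}(2L_2)^{1/\beta_2}\right\}^{\gamma/(2\gamma+1)}.$$

In both theorems, the upper bound requires only condition (ii) on the errors.

**Remark 1.** In Theorem 2, $c$ is the greatest height at the origin of a link with $L_2$ norm at most $\kappa$. The same rule in Model II would give $L_2$ in place of $2L_2$. It therefore understates the risk by the factor $2^{\gamma/\{\beta_2(2\gamma+1)\}}$.

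We next describe an estimator that attains these constants to any prescribed accuracy. Fix a small $\delta>0$.

In Model I, let $\mathcal K$ be the set of smooth, compactly supported $K$ on $\mathbb R^m$ such that $\int KP=P(0)$ for all polynomials $P$ of degree at most $\ell$. Put
$$B=\sup_{f\in H_m(\beta,L)}\Big|f(0)-\int Kf\Big|.$$
We show in the Appendix that some radial $K\in\mathcal K$ satisfies $B+\kappa\|K\|\le c+\delta$.

Let $\chi$ be continuous with $0\le\chi\le1$, equal to $1$ on $\mathcal X_5$ and to $0$ outside $\mathcal X_4$. Take $s$ so small that $\int_{E^\perp}g\chi\ge p_*/(1+\delta)$ for all $E$. With $w_E=g\chi/\int_{E^\perp}g\chi$, set
$$\psi_E(x)=h^{-m}K(P_Ex/h)\,w_E(x-P_Ex).$$

In Model II, put
$$\omega(v)=L_1|v_1|^{\beta_1}+L_2|v_2|^{\beta_2},\qquad \tilde\omega(v)=\omega(v)+L_2|v_2|^{\beta_2}.$$
Dirichlet's integral shows that the constant of Theorem 3 solves $\int(c-\tilde\omega)_+^2=\kappa^2$. Let $K$ be the probability density proportional to $(c-\tilde\omega)_+$, and let $B=\int K\tilde\omega$. Then $B+\kappa\|K\|=c$. If $u_1,u_2$ are the coordinates of $x$ along $E$ and $E^\perp$, set
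$$\psi_E(x)=v_n^{-1}K(u_1/h_1,u_2/h_2).$$

The rest of the construction is common to both models. Let $\lambda=\log\log n$ and $\eta=\lambda^{-\beta_1/2}$. Let $\mathcal N$ be a maximal $(\tau/\lambda)$-separated set of $k$-dimensional subspaces. Fix a step function $Q$ on $[-1,1]$ with integral one and vanishing moments of orders $1,\dots,\lceil\max_i\beta_i\rceil$. Let $\psi_E^\flat$ be the product of rescaled copies of $Q$ in an orthonormal basis adapted to $E$, with bandwidth $h/\lambda$ along $E$ and $l/\lambda^2$ along $E^\perp$.

Let $\mathcal S$ consist of the parameters in $\mathcal C$ such that
$$\Big|T(\psi_{\bar E})-\int\psi_{\bar E}F\Big|\le(1+2\delta)\kappa\|K\|r_n\quad\text{for all }\bar E\in\mathcal N,\tag{2.3}$$
and such that, for every $\bar E\in\mathcal N$ with $\|P_{\bar E}-P_E\|<\lambda\tau$,
$$\Big|T(\psi_{\bar E})-\int\psi_{\bar E}F\Big|\le\eta r_n,\qquad |T(\psi_{\bar E}^\flat)-F(0)|\le\eta r_n.\tag{2.4}$$
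Thus each candidate faces strict tests near its own orientation and lenient tests elsewhere. Our estimator $\hat F_{\mathcal S}$ is the midpoint of the range of $F(0)$ over $\mathcal S$, or $\hat F_{\mathcal C}$ if $\mathcal S$ is empty. The parameter space is compact under locally uniform convergence and the constraints are closed, so both estimators are measurable.

## 3. Confidence intervals

The same constants govern the length of honest confidence intervals.

**Theorem 4.** *Consider Model I or Model II, with the corresponding constant $c$, and let $\epsilon>0$.*

*(a) Under conditions (i) and (ii), if $\delta$ is small enough, the smallest interval containing $\{F(0):(\Theta,f)\in\mathcal S\}$ has coverage probability tending to one uniformly. For large $n$, its length is at most $2(c+\epsilon)r_n$.*

*(b) Suppose that (i) holds and the errors are normal. If an interval has uniform asymptotic coverage at least $1-\alpha$, where $\alpha<1/2$, then for some regression function in the model its length is at least $2(c-\epsilon)r_n$ with probability at least $1-2\alpha-o(1)$.*

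Hence, to first order, the optimal length does not depend on the confidence level.

## 4. Examples

**Example 4.1.** Let $\beta\le1$ in Model I. Every $\varphi\in H_m(\beta,1)$ satisfies $\varphi(u)\ge\varphi(0)-|u|^\beta$, so the extremal function has the form $(t-|u|^\beta)_+$. If $V_m$ is the volume of the unit ball, then
$$a_{m,\beta}=\left\{\frac{(m+\beta)(m+2\beta)}{2\beta^2V_m}\right\}^{\beta/(2\beta+m)}.$$
For a single index with a Lipschitz link, Theorem 2 gives
$$R_n\sim\left\{\frac{(d-1)L\sigma^2\log n}{p_*\,n}\right\}^{1/3}.$$

**Example 4.2.** Let $\beta_1=1/2$ and $\beta_2=1$ in Model II. Theorem 3 gives
$$R_n\sim\left\{\frac{6L_1^2L_2\sigma^2\log n}{g(0)\,n}\right\}^{1/5}.$$
The entropy rule of Remark 1 would give $3$ in place of $6$. The least favorable background is, near the origin, close to $L_2(|x_2|-|x_1|)$. It has a valley profile along the second axis and a ridge profile along the first.

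## 5. Discussion

We have shown that $r_n$ is attainable for all Hölder links, and we have obtained the exact minimax constant in Models I and II. The exact constant for anisotropic links outside Model II remains open. Theorem 3 shows that it cannot in general be found by counting orientations alone. Our procedures use the design density, the error variance and the smoothness, and we do not address their computational cost. It would be of interest to determine how the constants change when the design or the smoothness is also unknown.

## Appendix: Proofs of theorems

Below, $C$ denotes constants that do not depend on $n$, the parameters or the data. Let $a>0$ be such that $\mathcal X$ contains the closed ball of radius $a$ about $0$. By convexity, the $sa$-neighborhood of $\mathcal X_{j+1}$ lies in $\mathcal X_j$.

### A.1. Proof of Theorem 1

Let $\Delta=\sup_{\mathcal X_1}|\tilde F-F|\le2M$. The regression functions allowed by (iii) are equicontinuous. There are $O(\log^dn)$ cubes meeting $\mathcal X_1$, and with probability tending to one each contains at least $n^{1/2}$ pilot observations. Chebyshev's inequality therefore gives $\Delta\to0$ in probability, uniformly over the model.

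Given the pilot sample, the summands of $T(\psi)$ have second moment at most $(\sigma^2+\Delta^2)\int\psi^2/g$. By (ii), they satisfy Bernstein's moment condition with this variance and with scale $C\|\psi\|_\infty$. Hence, with conditional probability at least $1-2e^{-x}$,
$$\Big|T(\psi)-\int\psi F\Big|\le\left\{\frac{2x(\sigma^2+\Delta^2)}{n-n_0}\int\frac{\psi^2}g\right\}^{1/2}+\frac{Cx\|\psi\|_\infty}n.\tag{A.1}$$
There are at most $n^C$ parallelepipeds in (2.2). Consequently, for large $C_0$, the true parameter belongs to $\mathcal C$ with probability at least $1-n^{-q}$.

Next, let $F$ and $G$ be the regression functions of any two members of $\mathcal C$, and put $D=(F-G)/r_n$. Any parallelepiped $\Pi\subset\mathcal X_2$ differs from one in (2.2) by a set of volume $O(n^{-2})$. Since $|F-G|\le2M$ and $\log n/n=r_n^2v_n$, we obtain
$$\frac1{|\Pi|}\Big|\int_\Pi D\Big|\le C\Big(\frac{v_n}{|\Pi|}\Big)^{1/2}\qquad\text{whenever }\Pi\subset\mathcal X_2,\ |\Pi|\ge\frac{\log n}n.\tag{A.2}$$

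Complete the index axes of $F$ to an orthonormal basis. Let $\Lambda$ be convolution with the product of copies of $Q$ in this basis, with bandwidth $h_i$ along the $i$th index axis and a small fixed bandwidth along the others. We choose the latter so that the kernel is supported in the ball of radius $sa/2$. Define $\Lambda'$ in the same way for $G$.

Taylor's formula, applied to one coordinate at a time, gives
$$\|F-\Lambda F\|_\infty+\|G-\Lambda'G\|_\infty\le Cr_n.$$
The two operators commute and are bounded on $L_\infty$. Hence $\|(I-\Lambda)(I-\Lambda')D\|_\infty\le C$.

Each kernel is a fixed linear combination of uniform densities on boxes with volume of order $v_n$. By (A.2), $\Lambda D$ and $\Lambda'D$ are bounded on the $(sa/2)$-neighborhood of $\mathcal X_3$. Thus $\Lambda\Lambda'D$ is bounded on $\mathcal X_3$. Because $I=(I-\Lambda)(I-\Lambda')+\Lambda+\Lambda'-\Lambda\Lambda'$, it follows that
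$$\sup_{\mathcal X_3}|D|\le C.\tag{A.3}$$

The error of $\hat F_{\mathcal C}$ is therefore at most $Cr_n$ when the true parameter belongs to $\mathcal C$, and it is at most $2M$ otherwise. Since $n^{-q}=o(r_n^q)$, the theorem follows. $\square$

### A.2. Proof of Theorem 2

Step I constructs the kernel and the least favorable link. Step II shows that $\mathcal S$ contains the true parameter, Step III bounds its diameter, and Step IV gives the lower bound. We treat both models together where possible.

*Step I.* By rescaling,
$$c=\sup\{\varphi(0):\varphi\in H_m(\beta,L),\ \|\varphi\|\le\kappa\}.$$
Taylor's formula on unit balls and the equivalence of norms on polynomials bound all derivatives of $\varphi$ of order at most $\ell$ by $C(L+\|\varphi\|)$. In particular, $c<\infty$.

Multiplying $\varphi$ by a smooth cutoff at scale $R$, with values in $[0,1]$, increases its Hölder constant by $O(R^{\ell-\beta})$ and does not increase its norm. Hence, for every $c'\in(0,c)$, there is a compactly supported function with
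$$\varphi\in H_m(\beta,L),\qquad\varphi(0)=c',\qquad\|\varphi\|<\kappa.\tag{A.4}$$

Let $H^0$ consist of the members of $H_m(\beta,L)$ whose Taylor polynomial of degree $\ell$ at $0$ vanishes. This set is convex and compact under locally uniform convergence. For $K\in\mathcal K$,
$$B+\kappa\|K\|=\max_{f\in H^0,\ \|z\|\le\kappa}\int K(z-f).$$
The ball of functions $z$ is weakly compact, and the integral is continuous and affine in $K$ and in $(f,z)$. By the minimax theorem [Sion (1958)], the infimum of the left-hand side over $\mathcal K$ equals
$$\max_{f,z}\ \inf_{K\in\mathcal K}\int K(z-f).$$
The inner infimum is $-\infty$ unless $z-f$ is a polynomial $P$ of degree at most $\ell$. In that case $z=f+P\in H_m(\beta,L)$, and the infimum equals $P(0)=z(0)\le c$.

Thus some $K\in\mathcal K$ satisfies $B+\kappa\|K\|\le c+\delta$. Averaging $K$ over the orthogonal group makes it radial without increasing either term.

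*Step II (both models).* We have $\log|\mathcal N|\sim\theta\log n$. The uniform continuity of $g$ on $\mathcal X_3$ gives, uniformly in $E$,
$$\int\psi_E^2/g\le\{1+\delta+o(1)\}\|K\|^2/(p_*v_n).$$
Apply (A.1) with $x=(1+\delta)\log|\mathcal N|$. Its last term is $O(r_n^2)$, and its first term is at most $\{1+\delta+o_P(1)\}\kappa\|K\|r_n$. Hence (2.3) holds with probability tending to one.

There are $O(\lambda^{2\nu})$ subspaces $\bar E$ in (2.4). For each of them, $|P_Ex|\le Ch/\lambda$ and $|x|\le Cl/\lambda$ on the support of $\psi^\flat_{\bar E}$. Taylor's formula in Model I, and the Hölder condition in Model II, then give
$$\Big|\int\psi_{\bar E}^\flat F-F(0)\Big|\le C\lambda^{-\beta_1}r_n=o(\eta r_n).$$
Both statistics in (2.4) have variance at most $C\lambda^{2d}r_n^2/\log n$. By Chebyshev's inequality, (2.4) holds with probability tending to one. Thus the true parameter belongs to $\mathcal S$ with probability tending to one, uniformly over the model.

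*Step III.* Take an arbitrary sequence of data sets. For each, take two members of $\mathcal S$, with regression functions $F,G$ and subspaces $E,E'$. We show that
$$\limsup_{n\to\infty}|F(0)-G(0)|/r_n\le2\{B+(1+2\delta)\kappa\|K\|\}.\tag{A.5}$$
We may pass to subsequences freely. Two preliminary facts hold in both models.

First, choose $\bar E\in\mathcal N$ within $\tau/\lambda$ of $E$. Then $\|\psi_{\bar E}-\psi_E\|_1\to0$. Apply (2.4) to $F$ and (2.3) to $G$, and use (A.3). This gives
$$\Big|\int\psi_ED\Big|\le(1+2\delta)\kappa\|K\|+o(1).\tag{A.6}$$
The same bound holds with $E'$ in place of $E$.

Second, let $\psi_n$ be bounded in $L_1$ and supported within distance $o(1)$ of $\mathcal X_4$. Let $\Pi_n$ be parallelepipeds centered at $0$ whose diameters tend to zero. Then
$$\frac{|\Pi_n|}{v_n}\to\infty\quad\text{and}\quad\sup_{y\in\Pi_n}\|\psi_n(\cdot+y)-\psi_n\|_1\to0\quad\Longrightarrow\quad\int\psi_nD\to0.\tag{A.7}$$
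Indeed, (A.3) allows us to replace $D(x)$ by its average over $x+\Pi_n$, and this average tends to zero uniformly by (A.2).

*Case 1: $\|P_E-P_{E'}\|<\lambda\tau/2$ (both models).* The subspace $\bar E$ chosen above is within $\lambda\tau$ of both $E$ and $E'$. The second part of (2.4) gives $|F(0)-G(0)|\le2\eta r_n$.

*Case 2: $\|P_E-P_{E'}\|\ge\lambda\tau/2$ (Model I).* Choose orthonormal bases $e_j$ of $E$ and $e_j'$ of $E'$ such that $\langle e_i,e_j'\rangle=\delta_{ij}\cos\phi_j$, with $\phi_j\in[0,\pi/2]$. Along a subsequence, there is a nonempty index set $J$ such that $\phi_j/h\to\infty$ for $j\in J$ and $\phi_j=O(h)$ otherwise.

Let $E_J=\operatorname{span}\{e_j:j\in J\}$, and choose $\rho\to\infty$ such that $\rho h/\sin\phi_j\to0$ for all $j\in J$. For $j\in J$, the unit vector $t_j=(e_j'-\cos\phi_j\,e_j)/\sin\phi_j$ lies in $E^\perp$, and $e_j-\cot\phi_j\,t_j$ lies in $E'^\perp$. Consequently, every $y\in E_J$ with $|y|=O(\rho h)$ can be written as
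$$y=t+t',\qquad t\in E^\perp,\quad t'\in E'^\perp,\quad |t|+|t'|=o(1).\tag{A.8}$$

We write $\mu F=\int F\,d\mu$, denote convolution of measures by juxtaposition, and use $\approx$ for equality up to $o(r_n)$. Define the following measures:

- $\mathsf K$ has density $h^{-m}K(\cdot/h)$ on $E$;
- $\mathsf W$ has density $w_E$ on $E^\perp$;
- $\mathsf V$ is uniform on the centered ball of radius $a/8$ in $E^\perp$;
- $\mathsf A$ is uniform on the centered cube of side $\rho h$ in $E_J$.

Primes denote the corresponding measures for $E'$. Note that $\mathsf{KW}$ has density $\psi_E$.

Put $\epsilon_n=\rho^{-1/(2d)}$. Let $\Pi_n$ be the centered box with side $\epsilon_n\rho h$ along $e_j$ for $j\in J$, side $\epsilon_nh$ along the other $e_j$, and side $\epsilon_n$ along a basis of $E^\perp$. Then $|\Pi_n|\ge\rho^{1/2}v_n$.

For $\mathsf U\in\{\mathsf W,\mathsf V\}$, we claim that
$$\mathsf{KU}G\approx\mathsf{KAU}G\approx\mathsf{KAU}F=\mathsf{KA}F.\tag{A.9}$$
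To see the first relation, take $y$ in the support of $\mathsf A$. By (A.8), $G(x+y)=G(x+t)$, so the shift by $y$ can be transferred to $\mathsf U$. The resulting change in $\mathsf U$ is a measure on $E^\perp$ with total mass zero and total variation $o(1)$. Since $F$ is constant along $E^\perp$, we may replace $G$ by $G-F$ when integrating against this change. The relation then follows from (A.3). The second relation is (A.7) with the box $\Pi_n$.

It follows from (A.9) that $\mathsf{KW}G\approx\mathsf{KV}G$. By symmetry, $\mathsf{K'W'}F\approx\mathsf{K'V'}F$.

Next, by (A.8), a shift of order $\rho h$ in $E_J$ is absorbed by $\mathsf V$ and $\mathsf V'$ together. Therefore (A.7) also applies to $\mathsf{KVV'}$ with the box $\Pi_n$, and
$$\mathsf{KV}G=\mathsf{KVV'}G\approx\mathsf{KVV'}F=\mathsf{KV'}F.\tag{A.10}$$

It remains to compare $\mathsf{KV'}F$ with $\mathsf{K'V'}F$. Let $\bar F(x)=\int F(x+t')\,\mathsf V'(dt')$. This is a function of $P_Ex$ whose link belongs to $H_m(\beta,L)$. Since $P_Ee_j'=\cos\phi_j\,e_j$,
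$$\mathsf{K'V'}F=\int K(v)\,\bar F\Big(h\sum_jv_j\cos\phi_j\,e_j\Big)\,dv.$$
For $j\in J$, replacing $\cos\phi_j$ by $1$ shifts the argument by a vector of order $h$ in $E_J$. By (A.8), this shift can be transferred to $\mathsf V'$. Subtracting $G$, which is constant along $E'^\perp$, and using (A.3), we see that the change is $o(r_n)$.

For $j\notin J$, we have $\cos\phi_j\to1$. The kernel $K$ and its version rescaled in these coordinates both belong to $\mathcal K$, and their $L_1$ distance tends to zero. After subtracting the Taylor polynomial of $\bar F$ at $0$, the integrand is $O(h^\beta)=O(r_n)$. Replacing these cosines by $1$ therefore also costs $o(r_n)$. Thus $\mathsf{K'V'}F\approx\mathsf{KV'}F$.

Combining this with (A.9) and (A.10), we obtain $\mathsf{KW}G\approx\mathsf{K'W'}F$. Finally,
$$\begin{aligned}F(0)-G(0)={}&\{F(0)-\mathsf KF\}+\mathsf{KW}(F-G)+\{\mathsf{KW}G-\mathsf{K'W'}F\}\\&+\mathsf{K'W'}(F-G)+\{\mathsf K'G-G(0)\}.\end{aligned}$$
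The first and last terms are at most $Br_n$ in absolute value, and the middle term is $o(r_n)$. The other two are bounded by (A.6). This proves (A.5).

When the true parameter lies in $\mathcal S$, the error of $\hat F_{\mathcal S}$ is at most half the diameter bounded in (A.5). When it lies in $\mathcal C$, the error is at most $Cr_n$ by (A.3). Step II and the bound $n^{-q}$ from A.1 now give
$$\limsup R_n/r_n\le B+(1+2\delta)\kappa\|K\|\le(1+2\delta)(c+\delta).$$
Letting $\delta\to0$ yields the upper bound.

*Step IV.* Fix $c'\in(0,c)$. In both models, we will find $\delta>0$, a regression function $b$ in the model with $b(0)=0$, and two families $F_1^\pm,\dots,F_N^\pm$ in the model with the following properties.

(a) Within each family, the subspaces $E_j$ are $\tau^{1-\delta}$-separated, and $\log N\sim(1-\delta)\theta\log n$.

(b) $F_j^\pm(0)=\pm c'r_n$ and $|F_j^\pm-b|\le Cr_n$. On $\mathcal X$, the difference $F_j^\pm-b$ vanishes unless $|P_{E_j}x|\le Ch$ and $|x|\le Cl$.

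(c) For large $n$, $\ n\int(F_j^\pm-b)^2g\le2\sigma^2(1-2\delta)\theta\log n$.

In Model I, take $b=0$ and $F_j^\pm(x)=\pm r_n\varphi(\Theta_jx/h)$, with $\varphi$ from (A.4). Choose the $E_j$ to be a maximal separated set in a small fixed neighborhood of a subspace attaining $p_*$. By (i), the density of $P_EX$ at $u$ is jointly continuous in $(E,u)$ near $u=0$. Since $\|\varphi\|<\kappa$ and $nr_n^2h^m=\log n$, property (c) holds if the neighborhood and $\delta$ are small enough.

We now derive the lower bound from (a)–(c), working with either sign. Let $\mu_j\in\mathbb R^n$ have entries $(F_j-b)(X_i)/\sigma$. Two sets of the form in (b), for subspaces at distance $d_0$, intersect in volume at most $Cv_n\tau/d_0$. To see this, fix the projection on the first subspace; one orthogonal coordinate is then confined to an interval of length $Ch/d_0$.

Hence $E\sum_i|\mu_{ji}\mu_{j'i}|\le C\tau^\delta\log n\to0$ for $j\ne j'$. Each summand is $O(r_n^2)$, and $N$ is polynomial in $n$. Bernstein's inequality therefore shows that, with probability tending to one,
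$$\max_j|\mu_j|^2\le2(1-\delta/3)\log N,\qquad\max_{j\ne j'}|\langle\mu_j,\mu_{j'}\rangle|\le o(1).$$

Condition on such a design. Under $b$, the likelihood ratio of the uniform mixture is $Z=N^{-1}\sum_jZ_j$, where $Z_j=\exp(\langle\mu_j,\zeta\rangle-|\mu_j|^2/2)$ and $\zeta$ is standard normal. Put $t=(\log N)^{3/4}$ and
$$\tilde Z=N^{-1}\sum_jZ_j\,1\{\langle\mu_j,\zeta\rangle\le|\mu_j|^2+t\}.$$
Under the $j$th alternative, $\langle\mu_j,\zeta\rangle$ has mean and variance $|\mu_j|^2$. Thus $E(Z-\tilde Z)\le2t^{-2}\log N\to0$. Moreover,
$$E\tilde Z^2\le N^{-1}\max_je^{|\mu_j|^2/2+t}+\max_{j\ne j'}e^{\langle\mu_j,\mu_{j'}\rangle}\le N^{-\delta/3}e^t+1+o(1)=1+o(1).$$
It follows that $E|Z-1|\to0$. Both mixtures are therefore at total variation distance $o(1)$ from the law of the sample under $b$.

For $q\ge1$, any estimator satisfies $|\hat F-c'r_n|^q+|\hat F+c'r_n|^q\ge2(c'r_n)^q$. Averaging over the two mixtures gives $R_n\ge\{1-o(1)\}c'r_n$. Letting $c'\to c$ completes the proof. $\square$

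### A.3. Proof of Theorem 3

Only Case 2 of Step III and the construction in Step IV need to be replaced.

*Upper bound.* Let $e_1,e_2$ be the axes of $F$, let $e_1',e_2'$ be those of $G$, and let $\phi$ be the angle between $E$ and $E'$. Since $\sin\phi/\tau\to\infty$, we can choose $\rho\to\infty$ such that $\rho^2\tau/\sin\phi\to0$.

Let $\mathsf A$ be uniform on the centered segment of length $\rho h_1$ along $e_1$. Let $\mathsf V$ and $\mathsf V'$ be uniform on the centered segments of length $\rho^{-1/4}h_2$ along $e_2$ and $e_2'$. Let $\Psi$ be the measure with density $\psi_E$.

Every $y$ in the support of $\mathsf A$ can be written as $y=te_2+t'e_2'$, with $|t|,|t'|\le\rho h_1/\sin\phi=o(h_2/\rho)$. Consequently,
$$G(x+y)=G(x+te_2)+o(r_n).$$
A shift by $te_2$ changes both $\Psi$ and $\mathsf V$ by $o(1)$ in total variation. By (A.3), $G-F(0)=O(r_n)$ on the supports of these measures and their shifts. Hence
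$$\Psi\mathsf AG\approx\Psi G,\qquad\mathsf{VA}G\approx\mathsf VG.\tag{A.11}$$
In addition, (A.7), applied with a box of sides $\rho^{2/3}h_1$ and $\rho^{-1/3}h_2$, gives $\Psi\mathsf AG\approx\Psi\mathsf AF$.

A shift of order $h_1$ along $e_1$ changes $\mathsf A$ by $O(1/\rho)$ in total variation, while $|F-F(0)|\le C\rho^{\beta_1}r_n$ on the segments concerned. Since $\beta_1<1$, such a shift changes $\mathsf AF$ by $o(r_n)$. Using the Hölder condition along $e_2$ for the remaining shift, we obtain
$$|\Psi\mathsf AF-\mathsf AF|\le r_n\int K(v)L_2|v_2|^{\beta_2}\,dv+o(r_n).$$
We also have $|F(0)-\Psi F|\le r_n\int K\omega$. These two bounds add up to $Br_n+o(r_n)$. Together with (A.6) and $\Psi G\approx\Psi\mathsf AF$, they yield
$$|F(0)-\mathsf AF|\le\{B+(1+2\delta)\kappa\|K\|+o(1)\}r_n.\tag{A.12}$$

The measures $\mathsf{VA}$ and $\mathsf{VV'}$ are uniform on parallelograms whose areas, divided by $v_n$, tend to infinity. Thus (A.2) applies to both. Moreover, convolution with $\mathsf V$ changes $F$ by $o(r_n)$ uniformly, and convolution with $\mathsf V'$ does the same for $G$. With (A.11), this gives
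$$\mathsf AF\approx\mathsf{VA}F\approx\mathsf{VA}G\approx\mathsf VG\approx\mathsf{VV'}G.$$
By symmetry, $\mathsf A'G\approx\mathsf{VV'}F$, and $\mathsf{VV'}F\approx\mathsf{VV'}G$ by (A.2). Hence $\mathsf AF\approx\mathsf A'G$. Adding (A.12) and its analogue for $G$ proves (A.5).

*Lower bound.* Fix $c'\in(0,c)$ and a small $\vartheta>0$ with $\vartheta^{\beta_2}\le1/2$. Choose $t_0>0$ such that $L_2t_0^{\beta_2}\le M$ and $2L_2t_0^{\beta_2-\beta_1}\le L_1$. Define
$$z(t)=L_2\min(|t|,t_0)^{\beta_2},\qquad b(x)=\frac{z(x_2)-z(x_1)}{1+\vartheta^{\beta_2}}.$$
Along every line, $b$ is Hölder with index $\beta_1$ and constant $L_1$. Along lines within angle $\vartheta$ of either coordinate axis, it is Hölder with index $\beta_2$ and constant $L_2$. Thus $b$ satisfies (iii) in every orientation whose second axis is within $\vartheta$ of a coordinate axis.

Choose $\tau^{1-\delta}$-separated orientations $\Theta_j$, as many as possible, with second axes within $\vartheta$ of the $x_2$-axis. Put
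$$F_j^+(x)=\max\{b(x),\ c'r_n-\omega(\Theta_jx)\},\qquad F_j^-(x_1,x_2)=-F_j^+(x_2,x_1).$$
The Hölder conditions are preserved by maxima, so these functions belong to the model for large $n$. Since $b(x_1,x_2)=-b(x_2,x_1)$, it suffices to verify (b) and (c) for $F_j^+$.

Write $u=\Theta_jx$. Then $|x_1|\le|u_1|+\vartheta|u_2|$, and hence $b(x)\ge-z(x_1)\ge-\omega(u)/2$. Therefore
$$0\le F_j^+-b=\{c'r_n-\omega(u)-b(x)\}_+\le\{c'r_n-\omega(u)/2\}_+,$$
which gives (b).

On the support of this difference, $u_1=O(h_1)$ and $u_2=O(h_2)$. In particular, $|u_1|^{\beta_2}=o(r_n)$. Since $|x_2|\ge|u_2|\cos\vartheta-|u_1|$, we have there
$$b(x)\ge\frac{(\cos\vartheta)^{\beta_2}-\vartheta^{\beta_2}}{1+\vartheta^{\beta_2}}\,L_2|u_2|^{\beta_2}-o(r_n).$$
The fraction tends to one as $\vartheta\to0$. Rescaling by $(h_1,h_2)$, we obtain
$$\limsup_{\vartheta\to0}\ \limsup_{n\to\infty}\ \max_j\frac{n}{\log n}\int(F_j^+-b)^2g\le g(0)\int(c'-\tilde\omega)_+^2<g(0)\kappa^2=2\sigma^2\theta.$$
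Thus (c) holds for small $\vartheta$ and $\delta$, and Step IV completes the proof. $\square$

### A.4. Proof of Theorem 4

Part (a) follows from Step II and (A.5).

For part (b), take $c'\in(0,c)$ with $c'>c-\epsilon$. Under each mixture of Step IV, the interval covers the corresponding value $\pm c'r_n$ with probability at least $1-\alpha-o(1)$. Both mixtures are at total variation distance $o(1)$ from the law under $b$. Hence, under $b$, the interval covers both values with probability at least $1-2\alpha-o(1)$. $\square$
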